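\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}

\begin{document}

\title[Entropy and codimension of self-shrinkers]{Entropy and codimension of self-shrinking solutions of the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove explicit inequalities between the entropy of a self-shrinker and the dimension of the linear space that it spans. In particular, a self-shrinking surface whose entropy is at most that of the round cylinder lies in $\R^5$, whatever its topology. It also follows that every non-flat self-shrinking surface, and every closed surface, in any codimension has entropy greater than $6/5$. This is partial progress on a conjecture of Colding and Minicozzi, which predicts the constant $4/e$. For surfaces, it leaves the conjecture open only in $\R^4$ and $\R^5$.
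\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_t$ be a family of $n$-dimensional submanifolds of $\R^N$ moving by the mean curvature flow
\begin{equation}\label{mcf}
\frac{\partial}{\partial t}x=H,
\end{equation}
where $H=\Delta x$ is the mean curvature vector. By G. Huisken's monotonicity formula \cite{Hu}, both the tangent flows at a singularity and the backward limits of an ancient solution shrink homothetically. They are generated by the following objects.

\begin{definition}
A self-shrinker is a connected, properly immersed submanifold $\Sigma^n$ of $\R^N$, without boundary, on which $H=-x^\perp/2$. We write $d(\Sigma)$ for the dimension of the smallest linear subspace containing $\Sigma$.
\end{definition}

The complexity of a self-shrinker is measured by the entropy of T. Colding and W. Minicozzi \cite{CM1}, which does not increase along \eqref{mcf}.

\begin{definition}
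The entropy of a submanifold $\Sigma^n$ of $\R^N$ is
\[
\lambda(\Sigma)=\sup_{x_0\in\R^N,\ t_0>0}\ (4\pi t_0)^{-n/2}\int_\Sigma e^{-|x-x_0|^2/(4t_0)}\,d\mu .
\]
\end{definition}

Planes have entropy $1$. For the generalized cylinders $S^k\times\R^{n-k}$, the entropy equals $\lambda(S^k)$ and decreases with $k$. The first two values are
\[
\lambda(S^1)=\sqrt{2\pi/e}=1.5203\ldots,\qquad \lambda(S^2)=4/e=1.4715\ldots .
\]
Colding, T. Ilmanen, Minicozzi and B. White \cite{CIMW} proved that the round sphere has the least entropy among closed self-shrinking hypersurfaces. J. Bernstein and L. Wang \cite{BW1} and J. Zhu \cite{Z} extended this to all closed hypersurfaces. In $\R^3$, Bernstein and Wang \cite{BW2} also showed that the plane, the sphere and the cylinder are the three self-shrinkers of lowest entropy.

These proofs use that a hypersurface has two sides, and much less is known in higher codimension. Colding and Minicozzi \cite{CM2} proved that $d(\Sigma)\le C_n\lambda(\Sigma)$ for a dimensional constant $C_n$. They conjectured that, for $n\le4$ and in every codimension, the generalized cylinders are the self-shrinkers of lowest entropy. For $n=2$, this would give $\lambda\ge 4/e$ for all non-flat self-shrinkers and all closed surfaces.

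In this paper we obtain bounds on $d(\Sigma)$ which are effective in the range of entropies where the conjecture is posed. For a self-shrinking surface, compact or not, we prove
\begin{equation}\label{table}
\begin{aligned}
d(\Sigma)\ge4&\ \Longrightarrow\ \lambda(\Sigma)>6/5,\\
d(\Sigma)\ge5&\ \Longrightarrow\ \lambda(\Sigma)>1.38,\\
d(\Sigma)\ge6&\ \Longrightarrow\ \lambda(\Sigma)>1.56>\lambda(S^1).
\end{aligned}
\end{equation}
The last line shows that there is no counterexample to the conjecture among surfaces which span six or more dimensions. In the same way, a counterexample with $n=3$ must lie in $\R^9$, and one with $n=4$ must lie in $\R^{13}$. The first line implies that every closed surface in every $\R^N$ has entropy greater than $6/5$.

We stress that we do not prove the conjecture itself. For surfaces, the cases $d(\Sigma)=4$ and $d(\Sigma)=5$ remain open, and there our bounds fall short of $4/e$.

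The proof counts eigenfunctions. The drift Laplacian of a self-shrinker is conjugate to $-\Delta+|H|^2/4+|x|^2/16$, up to a constant. For this operator a monotonicity formula of J. Stubbe \cite{S} bounds the second moment of the low eigenvalues by its semiclassical value. That value is an integral over $\Sigma$ which is not a Gaussian area. The main point is to estimate it by the entropy with a loss of only a few percent.

The paper is arranged as follows. Section 2 contains the eigenvalue bound, which holds on any submanifold.

In Section 3, we compare the distribution of $|x|^2$ on a self-shrinker with its distribution on a plane. Together with the eigenvalue bound, this gives \eqref{table} and its analogues for $n=3,4$.

In Section 4, we apply these estimates to singularities and ancient solutions of the flow of surfaces. The known results that we use are collected in Section 5.

Our notation is the following. The symbols $\nabla$, $\Delta$ and $d\mu$ refer to the induced metric on $\Sigma$. We write $x^T$ and $x^\perp$ for the tangential and normal parts of the position vector, and $x_1,\dots,x_N$ for its coordinates. We set $t_+=\max\{t,0\}$ and
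\[
f=\frac{|x|^2}{4},\qquad \L=\Delta-\nabla f\cdot\nabla,\qquad F(\Sigma)=(4\pi)^{-n/2}\int_\Sigma e^{-f}\,d\mu\le\lambda(\Sigma).
\]

The closest earlier work is a recent paper of S. Wang \cite{W}. He derives an explicit dimension bound for closed self-shrinking surfaces from a Gaussian kernel estimate. He also proves, in every codimension, that an embedded self-shrinking two-sphere of entropy at most $4/e$ is round. That conclusion is sharper than ours, but it uses multiplicity bounds for eigenvalues which depend on the topology. We assume neither a topological type nor compactness.

\section{Eigenvalue bounds on arbitrary submanifolds}

In this section $\Sigma^n$ is any submanifold without boundary immersed in $\R^N$. The function $V:\Sigma\to[0,\infty)$ is smooth and proper. For compactly supported $\psi$ we put
\[
q(\psi)=\int_\Sigma\Big(|\nabla\psi|^2+\tfrac14|H|^2\psi^2+V\psi^2\Big)\,d\mu .
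\]
The following Lieb--Thirring inequality is essentially known. It combines the trace identity of E. Harrell and Stubbe \cite{HS1}, its form on submanifolds due to A. El Soufi, Harrell and S. Ilias \cite{EHI}, and the monotonicity argument of \cite{S}; see also \cite{HS2}. Related commutator inequalities on self-shrinkers were obtained by Q.-M. Cheng and Y. Peng \cite{CP}. We give the proof because we need the exact constant in the non-compact case.

\begin{theorem}\label{thm:LT}
Let $m=2+n/2$, and let $\psi_1,\dots,\psi_r\in C_0^\infty(\Sigma)$ be orthonormal in $L^2(d\mu)$. Then for every $z\in\R$,
\begin{equation}\label{LT}
\sum_{i=1}^r\big(z-q(\psi_i)\big)_+^2\le\frac{2}{(4\pi)^{n/2}\,\Gamma(m+1)}\int_\Sigma (z-V)_+^m\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
Choose a relatively compact smooth domain $\Omega$ which contains $\{V\le z\}$ and the supports of the $\psi_i$. For $s>0$, consider
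\[
A_s=s\big(-\Delta+\tfrac14|H|^2\big)+V
\]
on $\Omega$ with the Dirichlet condition. Let $E_j=E_j(s)$ be its eigenvalues, and let $\phi_j$ be an orthonormal basis of real eigenfunctions. Set
\[
T_j=\int_\Omega\big(|\nabla\phi_j|^2+\tfrac14|H|^2\phi_j^2\big)\,d\mu,\qquad R(s)=\sum_j\big(z-E_j(s)\big)_+^2 .
\]
The function $E\mapsto(z-E)_+^2$ is convex. Hence Jensen's and Bessel's inequalities, at $s=1$, give
\[
\sum_i\big(z-q(\psi_i)\big)_+^2\le\sum_{i,j}\langle\psi_i,\phi_j\rangle^2(z-E_j)_+^2\le R(1).
\]
So it suffices to bound $R(1)$.

\medskip
\noindent{\bf Step 1.} We derive two sum rules. Each $x_\alpha\phi_j$ lies in the domain of $A_s$, and
\[
(A_s-E_j)(x_\alpha\phi_j)=-s\,\big(2\nabla x_\alpha\cdot\nabla\phi_j+H_\alpha\phi_j\big).
\]
The right hand side is the $\alpha$-th component of the vector $-s(2\nabla\phi_j+\phi_jH)\in\R^N$, whose two terms are orthogonal. Define
\[
w_{jk}=\sum_{\alpha=1}^N\Big(\int_\Omega x_\alpha\phi_j\phi_k\,d\mu\Big)^2=w_{kj}\ge0 .
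\]
By Parseval's identity,
\begin{equation}\label{sum2}
\sum_k(E_k-E_j)^2w_{jk}=s^2\int_\Omega|2\nabla\phi_j+\phi_jH|^2\,d\mu=4s^2T_j .
\end{equation}
Integrating by parts and using $\sum_\alpha|\nabla x_\alpha|^2=n$, we also have
\begin{equation}\label{sum1}
\sum_k(E_k-E_j)w_{jk}=\sum_\alpha\big\langle x_\alpha\phi_j,(A_s-E_j)(x_\alpha\phi_j)\big\rangle
=s\sum_\alpha\int_\Omega|\nabla x_\alpha|^2\phi_j^2\,d\mu=ns .
\end{equation}

\medskip
\noindent{\bf Step 2.} We show that $s^{n/2}R(s)$ is non-increasing. By \eqref{sum2} and \eqref{sum1},
\[
\sum_{E_j<z}\Big[ns(z-E_j)^2-4s^2(z-E_j)T_j\Big]=\sum_{E_j<z}\ \sum_k(z-E_j)(z-E_k)(E_k-E_j)\,w_{jk}.
\]
On the right, the terms with $E_k<z$ cancel by antisymmetry, and the terms with $E_k\ge z$ are non-positive. Therefore
\begin{equation}\label{yang}
nR(s)\le4s\sum_j(z-E_j)_+T_j .
\end{equation}
By analytic perturbation theory \cite[Chapter VII]{K}, the pairs $(E_j,\phi_j)$ can be labelled so that they are analytic in $s$, and then $E_j'(s)=T_j$. On a compact interval of $s>0$, only finitely many branches go below $z$. Thus $R$ is $C^1$, with $R'(s)=-2\sum_j(z-E_j)_+T_j$. Now \eqref{yang} says that $(s^{n/2}R)'\le0$.

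\medskip
\noindent{\bf Step 3.} We let $s\to0$. Embed $\overline\Omega$ isometrically in a closed Riemannian $n$-manifold $X$, and extend $V$ smoothly so that $V>z$ outside $\Omega$. By the min-max principle, $R(s)$ is at most the corresponding sum for $-s\Delta+V$ on $X$. If $\mathcal N_s(E)$ counts the eigenvalues of that operator up to $E$, this sum is $2\int_0^{z}(z-E)\mathcal N_s(E)\,dE$. By Weyl's law (Theorem \ref{thm:weyl}) and dominated convergence,
\[
R(1)\le\limsup_{s\to0}s^{n/2}R(s)\le(2\pi)^{-n}\int_\Omega\int_{\R^n}\big(z-V-|\xi|^2\big)_+^2\,d\xi\,d\mu .
\]
Evaluating the integral in $\xi$ gives \eqref{LT}.
\end{proof}

\section{Dimension bounds for self-shrinkers}

In this section $\Sigma^n$ is a self-shrinker of finite entropy, and $d=d(\Sigma)$. Our main estimate is the following.

\begin{theorem}\label{thm:main}
(a) If $n=2$, then for every $b\in[7,8]$,
\begin{equation}\label{main}
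F(\Sigma)\ge\frac{48\,\big[(b-2)^2+d\,(b-4)^2+(b-6)^2\big]}{b^4+78}.
\end{equation}
In particular \eqref{table} holds, and $d\le5.44\,\lambda(\Sigma)-2.5$.

(b) If $n=3$ and $d\ge10$, or if $n=4$ and $d\ge14$, then $F(\Sigma)>1.53>\lambda(S^1)$.
\end{theorem}

The self-shrinker equation gives
\begin{equation}\label{ident}
|\nabla f|^2=f-|H|^2,\qquad \Delta f=\frac n2-|H|^2,\qquad \L f=\frac n2-f,\qquad \L x_\alpha=-\frac12x_\alpha .
\end{equation}
Let $\nu$ be the probability measure on $\Sigma$ proportional to $e^{-f}d\mu$. Finite entropy implies polynomial volume growth. So we may integrate by parts against $\nu$ whenever the functions involved and their derivatives grow polynomially.

On a plane through the origin, $f$ has the Gamma distribution with parameter $a=n/2$. We first show that on any self-shrinker it is at least as concentrated, in the sense of convex functions. The proof uses the Stein equation of the Gamma distribution, a standard device in probability.

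\begin{lemma}\label{lem:convex}
Let $\Phi\in C^2[0,\infty)$ be convex, smooth near $0$ and affine near infinity. Then
\[
\int_\Sigma\Phi(f)\,d\nu\le\overline\Phi:=\frac1{\Gamma(a)}\int_0^\infty\Phi(s)\,s^{a-1}e^{-s}\,ds .
\]
\end{lemma}

\begin{proof}
Define
\[
g(s)=s^{-a}e^{s}\int_s^\infty\big(\Phi(t)-\overline\Phi\big)t^{a-1}e^{-t}\,dt
=-e^s\int_0^1\big(\Phi(s\tau)-\overline\Phi\big)\tau^{a-1}e^{-s\tau}\,d\tau .
\]
Then $g\in C^3[0,\infty)$ and
\begin{equation}\label{stein}
sg'+(a-s)g=\overline\Phi-\Phi .
\end{equation}
For large $s$, write $\Phi(s)-\overline\Phi=c_1(s-a)+c_2$. Then
\[
g(s)=c_1+c_2\int_0^\infty(1+\tau)^{a-1}e^{-s\tau}\,d\tau ,
\]
so $g$ is bounded and $g'(s)\to0$ as $s\to\infty$.

We claim that $y=g'$ is nonnegative. Differentiating \eqref{stein} twice gives
\begin{equation}\label{yeq}
sy''+(a+2-s)y'-2y=-\Phi''\le0 .
\end{equation}
If the claim fails, $y$ attains a negative minimum at some $s\ge0$. If $s>0$, then $y'=0$ and $y''\ge0$ there. If $s=0$, then $y'\ge0$ there. In both cases the left hand side of \eqref{yeq} is positive, a contradiction.

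The integral of $\operatorname{div}\big(g(f)e^{-f}\nabla f\big)$ vanishes, so \eqref{ident} gives
\[
\int_\Sigma\Big[g'(f)\big(f-|H|^2\big)+(a-f)g(f)\Big]\,d\nu=0 .
\]
By \eqref{stein}, this says that $\overline\Phi-\int_\Sigma\Phi(f)\,d\nu=\int_\Sigma g'(f)|H|^2\,d\nu\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1.} We apply Theorem \ref{thm:LT} with $V=f/4$ and $z=b/4$. By \eqref{ident},
\[
\tfrac14|\nabla f|^2-\tfrac12\Delta f=\tfrac14|H|^2+\tfrac14f-\tfrac n4 .
\]
Hence, for every smooth $u$,
\[
\big(-\Delta+\tfrac14|H|^2+\tfrac14f\big)\big(ue^{-f/2}\big)=\big(-\L u+\tfrac n4u\big)e^{-f/2}.
\]
We take $u$ to be a constant, a linear function, or $f-n/2$. By \eqref{ident}, the operator on the left then has one $L^2$ eigenfunction with eigenvalue $n/4$, and $d$ independent ones with eigenvalue $(n+2)/4$. If $f\not\equiv n/2$, it has another with eigenvalue $(n+4)/4$. Choose them orthonormal, and call them $\psi_i$, with eigenvalues $e_i$.

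Let $\chi=\chi_0(|x|/\rho)$, where $\chi_0$ is a standard cutoff function. For the bilinear form associated with $q$, integration by parts gives
\[
q(\chi\psi_i,\chi\psi_j)=\frac{e_i+e_j}{2}\int_\Sigma\chi^2\psi_i\psi_j\,d\mu+\int_\Sigma|\nabla\chi|^2\psi_i\psi_j\,d\mu\ \longrightarrow\ e_i\delta_{ij}
\]
as $\rho\to\infty$. We orthonormalize the $\chi\psi_i$, apply \eqref{LT} and pass to the limit. For $b\ge n+4$ the result is
\begin{equation}\label{count}
\frac{(b-n)^2+d\,(b-n-2)^2+\epsilon\,(b-n-4)^2}{16}\le\frac{2F(\Sigma)}{4^m\,\Gamma(m+1)}\int_\Sigma\Psi(f)\,d\nu .
\end{equation}
Here $\Psi(s)=(b-s)_+^me^s$. The number $\epsilon$ is $0$ if $f\equiv n/2$, and $1$ otherwise.

\medskip
\noindent{\bf Step 2.} We replace $\Psi$ by a convex majorant. With $t=b-s>0$,
\[
\Psi'(s)=e^st^{m-1}(t-m),\qquad \Psi''(s)=e^st^{m-2}\big[(t-m)^2-m\big].
\]
Put $t_0=m+\sqrt m$, $s_0=b-t_0$ and $\beta=1-m/t_0>0$. For all the values of $b$ used below, $s_0>0$. The function $\Psi$ is convex on $[0,s_0]$ and concave on $[s_0,b-m]$. It attains its global maximum at $b-m$.

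Let $\Phi=\Psi$ on $[0,s_0]$, and on $[s_0,\infty)$ let $\Phi$ be the tangent line
\[
\Phi(s)=t_0^me^{s_0}\big(1+\beta(s-s_0)\big).
\]
Since $\Psi''(s_0)=0$, the function $\Phi$ satisfies the hypotheses of Lemma \ref{lem:convex}. We have $\Phi\ge\Psi$ on $[s_0,b-m]$ by concavity. The inequality persists beyond $b-m$ because $\Phi$ is increasing. Hence
\begin{equation}\label{J}
\Gamma(a)\int_\Sigma\Psi(f)\,d\nu\le J:=\int_0^{s_0}(b-s)^ms^{a-1}\,ds+t_0^m\int_0^\infty(1+\beta\tau)(s_0+\tau)^{a-1}e^{-\tau}\,d\tau .
\end{equation}

\medskip
\noindent{\bf Step 3.} Let $n=2$. Then $a=1$, $m=3$ and $t_0=3+\sqrt3$, so
\[
J=\frac{b^4-t_0^4}{4}+2t_0^3-3t_0^2=\frac{b^4+36+24\sqrt3}{4}<\frac{b^4+78}{4}.
\]
If $\epsilon=1$, then \eqref{main} follows from \eqref{count} and \eqref{J}.

Suppose that $\epsilon=0$. Then $\Sigma$ is a closed surface in a sphere, so $d\ge3$, and $\int_\Sigma\Psi(f)\,d\nu=e(b-1)^3$. For $b\in[7,8]$,
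\[
(b-6)^2\le\tfrac1{21}\big[(b-2)^2+3(b-4)^2\big].
\]
Since $\frac{22}{21}\cdot4e<11.4$, inequality \eqref{count} gives \eqref{main} with the denominator $11.4\,(b-1)^3$. The function $b^4+78-11.4\,(b-1)^3$ is positive at $b=7$ and increasing on $[7,8]$. So \eqref{main} holds in this case too.

Taking $(d,b)=(4,7)$, $(5,\frac{15}2)$ and $(6,8)$ in \eqref{main}, we get the lower bounds
\[
\frac{2976}{2479}>\frac65,\qquad \frac{4500}{3242.0625}>1.38,\qquad\frac{6528}{4174}>1.56 .
\]
The right hand side of \eqref{main} increases with $d$, so this proves \eqref{table}. The choice $b=8$ also gives $d+\frac52\le\frac{4174}{768}F(\Sigma)\le5.44\,\lambda(\Sigma)$.

\medskip
\noindent{\bf Step 4.} Let $n=3$ or $4$, and take $b=n+5$. Dropping the term with $\epsilon$ in \eqref{count}, we obtain
\begin{equation}\label{n34}
\frac{25+9d}{16}\le\frac{2J}{4^m\,\Gamma(a)\,\Gamma(m+1)}\,F(\Sigma).
\end{equation}

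For $n=4$ we have $m=4$, $t_0=6$, $s_0=3$ and $\beta=\frac13$. Thus $J=11493.9+7344<18838$, and the right hand side of \eqref{n34} is at most $6.14\,F(\Sigma)$. If $d\ge14$, the left hand side is at least $9.43$, so $F(\Sigma)>1.53$.

For $n=3$ we have $m=\frac72$, $t_0=5.3708\ldots$, $s_0=2.6291\ldots$ and $\beta=0.3483\ldots$. Since $\int_0^8(8-s)^{7/2}s^{1/2}\,ds=896\pi$, the first term of $J$ is at most
\[
896\pi-\tfrac29\sqrt{s_0}\;t_0^{9/2}<2121 .
\]
By the concavity of the square root, the second term is at most
\[
t_0^{7/2}(1+\beta)\Big(s_0+\frac{1+2\beta}{1+\beta}\Big)^{1/2}<955 .
\]
As $\Gamma(\frac32)\Gamma(\frac92)=105\pi/32$, the right hand side of \eqref{n34} is at most $4.67\,F(\Sigma)$. If $d\ge10$, the left hand side is at least $7.18$, so again $F(\Sigma)>1.53$.
\end{proof}

\begin{remark}
For $n=2$, the loss in Step 2 is the term $78$ in \eqref{main}, which is about three percent of the denominator. Removing it would not bring the bound for $d=5$ up to $4/e$. The remaining cases of the conjecture therefore need more than this count of eigenfunctions.
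\end{remark}

\section{Applications to singularities and ancient solutions}

In this section we combine Theorem \ref{thm:main} with the classification in $\R^3$. Rescaling limits of the flow are a priori only varifolds, so we first prove the gap in that generality.

\begin{lemma}\label{lem:gap}
Let $\Sigma$ be a nonzero integral $2$-varifold in $\R^N$ with generalized mean curvature $H=-x^\perp/2$ and $\lambda(\Sigma)\le6/5$. Then $\Sigma$ is a plane of multiplicity one.
\end{lemma}

\begin{proof}
Since $H$ is locally bounded, $\Sigma$ has a tangent cone $C$ at each point of its support. This cone is a stationary integral varifold. Entropy is scale invariant and lower semicontinuous, so the density of $C$ is at most $6/5$ at every point.

The link of $C$ is a stationary integral $1$-varifold in the unit sphere. By Theorem \ref{thm:reg}(a), it is a union of disjoint great circles of multiplicity one. The density at the vertex is less than $2$, so there is only one circle. Thus $\Sigma$ has density one at every point of its support. By Theorem \ref{thm:reg}(b), it is a smooth properly embedded surface.

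Each component has entropy at least $1$. By Theorem \ref{thm:flow}(a), applied to the homothetic flow which it generates, it also has $F\ge1$. So $\Sigma$ is connected. By \eqref{table} it lies in a three-dimensional subspace. Since $6/5<4/e$, Theorem \ref{thm:BW} shows that it is a plane.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:app}
The following statements hold for surfaces in $\R^N$, for every $N$.

(a) Every non-flat self-shrinker has entropy greater than $6/5$.

(b) Let $M_t$, $0\le t<T$, be a smooth proper mean curvature flow of finite entropy. At every singular point $(x_0,T)$, the Gaussian density is greater than $6/5$.

(c) Every closed immersed surface has entropy greater than $6/5$.

(d) Every nonempty smooth proper ancient solution with $\sup_t\lambda(M_t)\le6/5$ is a static plane.
\end{theorem}

\begin{proof}
Part (a) is contained in Lemma \ref{lem:gap}.

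For (b), suppose that the density at $(x_0,T)$ is at most $6/5$. By Theorem \ref{thm:flow}(b), a tangent flow there is generated by a varifold which satisfies the hypotheses of Lemma \ref{lem:gap}. So the density equals $1$. By Theorem \ref{thm:flow}(c) the point is regular, a contradiction.

For (c), the flow starting from a closed surface has a singular point at a finite time. By Theorem \ref{thm:flow}(a), the density there is at most the entropy of the initial surface. Now apply (b).

For (d), fix $x_0\in M_{t_0}$ and take a backward limit based at $(x_0,t_0)$. By Theorem \ref{thm:flow}(b) and Lemma \ref{lem:gap}, it is a plane of multiplicity one. Hence the Gaussian area $\Theta(\tau)$ based at $(x_0,t_0)$ tends to $1$ as $\tau\to\infty$. It is non-decreasing, and its limit as $\tau\to0$ is at least $1$, so it is constant. By the equality case of the monotonicity formula, the flow shrinks homothetically about $(x_0,t_0)$. By Lemma \ref{lem:gap}, it is a static plane for $t<t_0$. Since $t_0$ is arbitrary, the proof is complete.
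\end{proof}

\section{Appendix}

We list here, without proof, the results quoted in Sections 2 and 4. The first is the semiclassical Weyl law; see \cite[Chapter 14]{Zw}.

\begin{theorem}\label{thm:weyl}
Let $X^n$ be a closed Riemannian manifold and $V\in C^\infty(X)$. Let $\mathcal N_s(E)$ be the number of eigenvalues of $-s\Delta+V$ which are at most $E$. Then
\[
\lim_{s\to0}s^{n/2}\mathcal N_s(E)=(2\pi)^{-n}\operatorname{Vol}\big\{(x,\xi)\in T^*X:\ |\xi|^2+V(x)\le E\big\}.
\]
\end{theorem}

The next two statements are due to W. Allard and F. Almgren \cite{AA}, and to Allard \cite{A}, respectively.

\begin{theorem}\label{thm:reg}
(a) A stationary integral $1$-varifold in a round sphere is a finite network of geodesic arcs with integer multiplicities. If its density is less than $3/2$ everywhere, then it is a union of disjoint great circles of multiplicity one.

(b) An integral varifold with $H=-x^\perp/2$ is a smooth embedded submanifold of multiplicity one near every point of density one.
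\end{theorem}

The classification in $\R^3$ is due to Bernstein and Wang \cite{BW2}.

\begin{theorem}\label{thm:BW}
A properly embedded self-shrinker in $\R^3$ with entropy at most $\lambda(S^1)$ is a plane, the round sphere or a round cylinder.
\end{theorem}

In the last theorem, (a) is Huisken's monotonicity formula \cite{Hu}. For (b) see \cite{I,Wh1}, and for (c) see \cite{Wh2}.

\begin{theorem}\label{thm:flow}
Let $M_t$ be a smooth proper $n$-dimensional mean curvature flow in $\R^N$, with uniformly bounded entropy, defined on a time interval with right endpoint $t_0$. For $x_0\in\R^N$, put
\[
\Theta(\tau)=(4\pi\tau)^{-n/2}\int_{M_{t_0-\tau}}e^{-|x-x_0|^2/(4\tau)}\,d\mu .
\]

(a) $\Theta$ is non-decreasing. It is constant only if the flow shrinks homothetically about $(x_0,t_0)$. In particular $\lambda=F$ on self-shrinkers of finite entropy. The limit of $\Theta$ as $\tau\to0$ is called the Gaussian density at $(x_0,t_0)$. It is at least $1$ at every point reached by the flow.

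(b) Let $\tau_i\to0$, or let the flow be ancient and $\tau_i\to\infty$. Then a subsequence of the flows $\tau_i^{-1/2}(M_{t_0+\tau_it}-x_0)$ converges to a Brakke flow $\sqrt{-t}\,\Sigma$, $t<0$. Here $\Sigma$ is an integral varifold with $H=-x^\perp/2$ and $\lambda(\Sigma)=F(\Sigma)=\lim_i\Theta(\tau_i)$.

(c) If the Gaussian density at $(x_0,t_0)$ equals $1$, then $(x_0,t_0)$ is a regular point.
\end{theorem}

\begin{thebibliography}{CIMW}

\bibitem[A]{A} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem[AA]{AA} W. K. Allard and F. J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. 34 (1976).

\bibitem[BW1]{BW1} J. Bernstein and L. Wang, \emph{A sharp lower bound for the entropy of closed hypersurfaces up to dimension six}, Invent. Math. 206 (2016).

\bibitem[BW2]{BW2} J. Bernstein and L. Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. 166 (2017).

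\bibitem[CP]{CP} Q.-M. Cheng and Y. Peng, \emph{Estimates for eigenvalues of $\mathfrak L$ operator on self-shrinkers}, Commun. Contemp. Math. 15 (2013).

\bibitem[CIMW]{CIMW} T. H. Colding, T. Ilmanen, W. P. Minicozzi II and B. White, \emph{The round sphere minimizes entropy among closed self-shrinkers}, J. Differential Geom. 95 (2013).

\bibitem[CM1]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. 175 (2012).

\bibitem[CM2]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 132 (2020).

\bibitem[EHI]{EHI} A. El Soufi, E. M. Harrell and S. Ilias, \emph{Universal inequalities for the eigenvalues of Laplace and Schr\"odinger operators on submanifolds}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[HS1]{HS1} E. M. Harrell and J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. 349 (1997).

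\bibitem[HS2]{HS2} E. M. Harrell and J. Stubbe, \emph{Trace identities for commutators, with applications to the distribution of eigenvalues}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Hu]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

\bibitem[I]{I} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995.

\bibitem[K]{K} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[S]{S} J. Stubbe, \emph{Universal monotonicity of eigenvalue moments and sharp Lieb--Thirring inequalities}, J. Eur. Math. Soc. 12 (2010).

\bibitem[W]{W} S. Wang, \emph{Entropy rigidity for self-shrinking two-spheres in arbitrary codimension}, arXiv:2612.04083.

\bibitem[Wh1]{Wh1} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997).

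\bibitem[Wh2]{Wh2} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).

\bibitem[Z]{Z} J. J. Zhu, \emph{On the entropy of closed hypersurfaces and singular self-shrinkers}, J. Differential Geom. 114 (2020).

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
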